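# Non-Terminating String Rewrite Rules with Long Right-Hand Sides Have Loops: The Cycle-Free Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNaughton conjectured that every non-terminating one-rule string rewriting system admits a loop. We prove the conjecture for all rules $l\to r$ whose sides begin with different letters, end with different letters and satisfy $|r|\ge 13|l|^2$. No assumption is made on confluence, on overlaps or on the shape of derivations. Hence, over a fixed finite alphabet, each left-hand side has at most finitely many cycle-free counterexamples.

## 1 Introduction

The subject of this paper is non-termination of a single string rewrite rule $l\to r$, which allows one to replace any factor $l$ of a word by $r$. The simplest cause of non-termination is a *loop*, *i.e.*, a derivation $w\to^+uwv$, which can be repeated forever.

Not every non-terminating system has a loop. This is why Emmes et al. (2012), in term rewriting, and Payet (2025), in logic programming, search for *patterns* that describe infinite families of derivations. Geser and Zantema (1999) showed that non-looping non-termination already occurs with one term rewrite rule, and with two string rewrite rules. Whether it occurs with one string rewrite rule is Problem 95 of the RTA list, posed by Zantema. McNaughton conjectured that it does not (see Geser 2002b). The question is a companion of the open problem of deciding one-rule termination (Dershowitz 2005; Kfoury 2026).

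The known partial results restrict the letters of the rule, its overlaps or its derivations (Sect. 5). We allow an arbitrary left-hand side and ask instead that the right-hand side be long. A rule is *cycle-free* if its sides have different first letters and different last letters.

**Theorem 1.** *Let $l\to r$ be a rule with $|r|\ge13|l|^2$. Suppose that it is cycle-free or, more generally, that the longest common prefix and the longest common suffix of $l$ and $r$ have the same length. If the rule is non-terminating, then it admits a loop.*

So, for these rules, searching for loops is a complete method for proving non-termination. The theorem does not settle Problem 95 for the remaining rules, and it does not provide a decision procedure for termination.

The proof has four main ingredients:

1. a study of left-to-right decompositions of a word into prefixes of $l$, showing in particular that they cannot pass over an occurrence of $l$;
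2. a proof that, near the end of a long right-hand side, all relevant decompositions use the same prefixes;
3. a treatment of periodic right-hand sides, along which information can travel arbitrarily far;
4. a criterion that extracts a loop from an infinite derivation by Dickson's lemma.

Sect. 2 fixes notation, Sect. 3 studies the decompositions, and Sect. 4 proves Thm. 1. Sect. 5 discusses earlier work and Sect. 6 lists what is left open. The proofs of the lemmas and propositions are in the appendix.

## 2 Preliminaries

### 2.1 Words

Positions in a word $w$ are numbered from $0$. We write $w[i]$ for a letter, $w[i..j)$ and $w[i..j]$ for the factors that exclude and include position $j$, and $w[i..]$ for a suffix. A *border* of $w$ is a proper prefix that is also a suffix. We use the theorem of Fine and Wilf (1965) in the following form: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

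A set of words is *right-thin* if its elements are prefixes of finitely many fixed finite or infinite words. *Left-thin* sets are defined in the same way with suffixes.

### 2.2 The Rule Used in the Paper

We write $ulv\to urv$ for a rewrite step. Reversing all words preserves cycle-freeness, non-termination and loops. So each notion and statement below has a *mirror* version. The next reduction uses the block coding of Adian and Oganesian (see Nyberg-Brodda 2021).

**Lemma 1.** *It suffices to prove Thm. 1 for cycle-free rules.*

Towards a contradiction, we fix a cycle-free rule that is non-terminating, has no loop and satisfies $M\ge13N$, where
$$L=|l|,\qquad M=|r|,\qquad N=L^2 .$$
Then $l$ is not a factor of $r$, and hence $L\ge2$. We let $a=l[0]$ and $b=r[0]$. The examples only illustrate definitions and are not subject to these assumptions.

### 2.3 Cells

In a derivation we distinguish occurrences of letters. Each step $X$, called a *cell*, consumes $L$ letters and creates new letters $X[0],\dots,X[M-1]$, the *letters of $X$*. The cell *starts* at the leftmost letter that it consumes and *ends* at the rightmost one. A letter that is never consumed is *dead*.

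Let $\preceq$ be the least partial order such that $X\preceq Y$ when $Y$ consumes a letter of $X$. We let ${\downarrow}X=\{Y\mid Y\preceq X\}$ and ${\uparrow}X=\{Y\mid X\preceq Y\}$. Consecutive incomparable steps commute. So any downward closed set of cells can be performed in any order compatible with $\preceq$.

A finite downward closed set is a *slice*. Performing it yields the *word of the slice*, whose letters are said to be *present*. A cell outside the slice is *ready* if all the letters that it consumes are present.

If $Y$ starts at $X[j]$, then $Y$ is the *child* of $X$ at $j$, and $X$ is its *parent*. The *descendants* of $X$ are $X$, its children, their children, and so on. If $Y$ ends at $X[j-1]$, then $Y$ is the *co-child* of $X$ at $j$. We let $\lambda X$ and $\rho X$ be the cells that consume $X[0]$ and $X[M-1]$, if any. The sequences $\lambda X,\lambda^2X,\dots$ and $\rho X,\rho^2X,\dots$ are the *left* and *right arms* of $X$.

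**Lemma 2.** *There is an infinite derivation in which ${\uparrow}X$ is cofinite for every cell $X$. In such a derivation:*

- *(a) if a letter of $X$ is dead, then all cells outside ${\downarrow}X$ lie on the same side of it;*
- *(b) the consumed letters of $X$ form a non-empty interval and, if $X[M-1]$ is dead, all cells outside ${\downarrow}X$ lie to its left;*
- *(c) no descendant of $X$ belongs to ${\uparrow}\lambda X$.*

We fix such a derivation. Let us perform the cells outside ${\uparrow}X$ first, then those of ${\uparrow}X$. During the second phase, the present letters created by ${\uparrow}X$ form a factor, the *zone* of $X$. Every cell of ${\uparrow}X\setminus\{X\}$ meets the zone. Those that overlap its right end are exactly the cells of the right arm.

As $l$ and $r$ end differently, $\rho X$ consumes a non-empty suffix $e(X)$ of $l$ to the right of $X[M-1]$. The *right demand* of $X$ is
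$$\mathit{rd}(X)=e(X)\,e(\rho X)\,e(\rho^2X)\cdots$$
and the *left demand* $\mathit{ld}(X)$ is its mirror. After the first phase, the present letters that will be consumed form the factor $\mathit{ld}(X)\,l\,\mathit{rd}(X)$. In particular, arms are finite.

## 3 Chains

The next notion is a one-directional form of Adian's prefix decomposition (see Nyberg-Brodda 2021).

**Definition 1.** Let $w[j]=a$. Suppose that $w[j..]$ and $l$ first differ at offset $t$, with $w[j+t]=a$ and $l[t]=b$. Then $[j,j+t)$ is a *piece* of $w$. The *chain from $j$* is the maximal sequence of consecutive pieces that starts at $j$. Its *cuts* are $j$ and the right ends of its pieces. A finite chain with last cut $j'$

- is *absorbed* at $j'$ if $l$ is a prefix of $w[j'..]$;
- *exits*, with *exit word* $e$, if $w[j'..]\,e=l$ for a non-empty word $e$;
- *fails* otherwise.

A length $t$ with $0<t<L$, or a piece of that length, is *tame* if $l[t..]$ is a prefix of $r$. Then we write $r=l[t..]\,y_t$, so that $l[0..t)\,r=l\,y_t$.

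**Example 1.** Let $l=abba$ and $r=ba(ab)^n$. The chain from $2$ in $r$ has cuts $2,4,\dots,2n$ and exit word $ba$. Its pieces are tame, and $y_2=(ab)^n$.

**Lemma 3.** *Suppose that a cell $Y$ outside a slice starts at position $j$ of the word of that slice. Either $Y$ is ready, or there is a piece $[j,j+t)$, consumed by $Y$, and a cell $Y'$ with $\lambda Y'=Y$ that starts at $j+t$. Hence the chain from $j$ is absorbed at the start of a ready cell of ${\downarrow}Y$.*

Let us apply this to the slice ${\downarrow}X$. If $X$ has a child, then its children sit exactly at the cuts of one chain in $r$, the *chain of $X$*. This chain exits with exit word $e(X)$. The last child is $\rho X$, and every other child is obtained from the next one by applying $\lambda$.

**Definition 2.** The *completion* of a word $w$ beginning with $a$ is the following deterministic procedure. Repeatedly compute the chain from $0$. If it exits, append its exit word. If it is absorbed at $j>0$, rewrite the occurrence of $l$ at $j$. If it is absorbed at $0$, stop.

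We say that $w$ is *completable* if the procedure stops without meeting a failing chain. Its *result* is then $(P,Z)$, where $P$ is the concatenation of the appended words and $lZ$ is the final word.

In Ex. 1, the result for $(ab)^k$ is $(ba,\,y_2^{\,k-1})$.

**Lemma 4.** *Let $w$ be a factor of the word of a slice $S$, and let $Y\notin S$ start at its first letter. Suppose that no ready cell lies entirely to the right of $w$. Then $w$ is completable. The rewrite steps of the completion are the cells of ${\downarrow}Y\setminus S$ other than $Y$, and $P$ is the word that these cells and $Y$ consume to the right of $w$. Once they and $Y$ are performed, no ready cell lies entirely to the right of the resulting factor $rZ$.*

In particular, $r[j..]$ is completable whenever a cell $X$ has a child at $j$: take for $S$ the complement of ${\uparrow}\rho X$.

The next lemma is what lets us dispense with confluence.

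**Lemma 5.**

- *(a) Let $0<k<m<L$. If $l[0..k)$ is a border of $l[0..m)$, $l[k]=a$ and $l[m]=b$, then the chain from $k$ in $l[0..m]$ fails.*
- *(b) Let $[g,g+m)$ be a piece of a chain in $w$ that does not fail, and let $g<s<g+m$. If $w[s..]$ and $l$ have a common prefix of length $n>g+m-s$, then $n\le m$.*
- *(c) A chain that starts at or before an occurrence of $l$, and does not fail, is absorbed at or before that occurrence.*

We now compare two chains in one word. The *state* of a chain at position $x$ is $i=x-j$, where $j$ is its last cut before $x$. The chain then *expects* the letter $l[i]$. Suppose that two chains are in different states at $x$, that neither fails at $x$, and that $x$ is not a common cut. Then the letter at $x$ is *forced*: either both chains expect it, or they expect $a$ and $b$ and it is $a$.

Reading the forced letter defines a partial map on the fewer than $N$ pairs of distinct states in $\{1,\dots,L-1\}$. A pair is *periodic* if it lies on a cycle of this map. It then has an infinite *forced word*, with a period less than $N$, on which the two chains run forever without a common cut.

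**Example 2.** For $l=aabb$, the pair $(1,2)$ is periodic with forced word $a^\omega$. For $l=abaabb$, the chains from $0$ and $3$ in $(aba)^\omega$ never meet, and both use the piece lengths $5$ and $1$.

**Lemma 6.** *Let $(i,i')$ be a periodic pair whose forced word $\zeta$ does not contain $r$. If $l[0..i)Z$ and $l[0..i')Z$ are both completable, then $Z$ is a prefix of $\zeta$.*

For two chains without a common cut, a piece is *outer* if it contains a cut of the other chain, and *inner* otherwise. On a forced word, an inner piece lies strictly inside an outer piece of the other chain.

**Lemma 7.** *Consider the two chains of a periodic pair on its forced word. If all inner pieces of one chain have the same length, then the two chains use the same set of piece lengths.*

## 4 Long Right-Hand Sides

Now we use the length of $r$.

**Definition 3.** A cell is *passed* if it has a child at a position at most $M-6N$. Its *tail* is then the sequence of pieces of its chain that start at $M-3N$ or later. A child of it is *late* if a piece of the tail ends at its position.

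The mirror notions are *popped* (having a co-child at a position at least $6N$), *mirror tail* and *early* co-child.

The last child of a passed cell is late. Suppose that all letters of $X$ are consumed. No cell consumes $L$ of them, so for some $j\in[6N,6N+L)$ the letters $X[j-1]$ and $X[j]$ have different consumers. The one performed first is a co-child or a child at $j$. Therefore:

> (∗) A fully consumed cell that is not popped has a child before position $6N+L$, and so is passed.

**Lemma 8.**

- *(a) If two passed cells have different tails, then their chains have no common cut. At each position from $M-4N$ on, their states form a periodic pair whose forced word begins with the rest of $r$.*
- *(b) All pieces of tails are tame, and all tails use the same set $\Pi$ of piece lengths.*

We let $\Pi'$ be the corresponding set for mirror tails. The absence of loops has the following consequences.

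**Lemma 9.**

- *(a) If $X$ is passed and $t\in\Pi$, then $e(X)$ is not a prefix of $y_t$.*
- *(b) At least one of the following conditions holds.*
  - ***(P)*** *No late child is popped.*
  - ***(Q)*** *No early co-child is passed.*

**Example 3 (Ex. 1 cont.).** If we take $r=baba(ab)^n$ with $n\ge2$, then $y_2$ begins with the exit word $ba$. Accordingly, there is a loop:
$$l\,ba\;\to\;baba(ab)^{n-1}\,l\;\to\;baba(ab)^{n-2}\cdot l\,ba\cdot(ab)^n.$$

### 4.1 Thin Demands

Let $\sigma$ be the suffix of $r$ of length $2N$ and let $q$ be its least period. If there are two different tails, then $q<N$ by Lem. 8. By Fine and Wilf's theorem, any word that contains $\sigma$ and has a period less than $N$ then has period $q$.

**Definition 4.** The derivation is *right-periodic* if there are two different tails and $\sigma y_t$ has period $q$ for all $t\in\Pi$. The mirror notion is *left-periodic*.

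**Lemma 10.** *If the derivation is right-periodic, then $r$ does not have period $q$ and the derivation is not left-periodic.*

**Proposition 1.** *Suppose that (P) holds and that the derivation is not right-periodic. If $X$ is passed and $\rho^2X$ exists, then $\rho X$ is passed and its tail is determined by the tail of $X$. Hence the right demands of passed cells form a right-thin set.*

This argument breaks down in the periodic case. For instance, with $aabb\to bba^n$, a run of $a$'s is rewritten into a longer run, and the exit word depends on the parity of its length. We then select cells whose demands are fixed by a defect in the periodicity that never disappears.

Let $c$ be the largest number of rewrite steps in the completion of a completable suffix of $r$, and let $B=c+M+2$.

**Definition 5.** A cell $Y$ is *sheltered* if one of $\lambda Y,\dots,\lambda^BY$ is a late child. A cell $T$ is *terminal* if $T[M-1]$ is dead and some cell consumes a letter of $T$ without consuming $T[0]$.

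**Proposition 2.** *Suppose that (P) holds. There is a right-thin set that contains $\mathit{rd}(A)$ whenever $A$ is the parent of a sheltered cell with a terminal descendant.*

### 4.2 A Loop Criterion

**Definition 6.** A *frame* is a pair $(C,A)$ of cells that are equal, or incomparable with $C$ to the left of $A$. Its *span* is the factor from the start of $C$ to the end of $A$ in the slice of all cells outside ${\uparrow}C\cup{\uparrow}A$.

A family of frames is *thin* if the spans have bounded length, the words $\mathit{ld}(C)$ form a left-thin set, and the words $\mathit{rd}(A)$ form a right-thin set.

**Proposition 3.** *If there is an infinite thin family of pairwise disjoint frames, then the rule admits a loop.*

**Proposition 4.** *Suppose that (P) holds, and that (Q) fails or the derivation is not left-periodic. Then there is an infinite thin family of pairwise disjoint frames.*

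Thm. 1 follows. Indeed, by Lem. 9, one of (P) and (Q) holds. If exactly one does, we may assume by symmetry that it is (P). If both do, we may assume by symmetry and Lem. 10 that the derivation is not left-periodic. In either case Prop. 4 and Prop. 3 give a loop, which contradicts the assumption of Sect. 2.2.

## 5 Related Work

Termination is undecidable for three string rewrite rules (Matiyasevich and Sénizergues 2005). For one rule, it is decidable in several classes:

- rules whose right-hand side has a letter absent from the left-hand side (McNaughton 2001);
- grid rules (Geser 2002a);
- rules with left-hand side $0^p1^q$ (Sénizergues 1996; Kobayashi et al. 2001);
- rules with one pair of overlaps (Geser 2003);
- rules that cannot delete a right-hand side completely in certain ways (Moczydłowski and Geser 2005, extending work of McNaughton).

The last paper is the closest in spirit, since it also looks at the side from which a right-hand side is consumed. We allow complete consumption from either side or from both. On the other hand, these works give decision procedures, and ours does not.

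Kurth (1996) characterised the rules with loops of length at most three. The loop of Ex. 3 is of this kind. Geser (2002b) showed that shortest loops of single rules can have superexponential length. Prop. 3 gives no bound on the loop that it produces.

Several of our tools are classical. The cells above a given cell form an infinite version of a forward closure, the notion by which Geser and Zantema (1999) characterise loops. Completion is Adian's algorithm with the relation applied in one direction only, and it is also an instance of subword reversing (Dehornoy 2011). We have not found Lemmas 5–7 in the literature.

The pattern techniques of Emmes et al. (2012) and Payet (2025) give sufficient conditions for non-termination without loops. Thm. 1 is complementary, as it identifies a class in which such non-termination does not exist.

## 6 Conclusion

We have shown that a non-terminating cycle-free rule with $|r|\ge13|l|^2$ has a loop. Two kinds of rules separate this result from McNaughton's conjecture. When $r$ is short, two chains need not meet or become periodic within one right-hand side, so several generations of cells would have to be analysed together. When the common prefix and suffix differ in length, steps may read letters without changing them, and one of the two demands is no longer determined as in Prop. 1. Finally, a computable bound on the words in Prop. 3 would make termination decidable for the rules of Thm. 1.

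## References

- Dehornoy, P. 2011. The subword reversing method. *International Journal of Algebra and Computation* 21.
- Dershowitz, N. 2005. Open. Closed. Open. In *Proc. RTA'05*, LNCS 3467. Springer.
- Emmes, F., Enger, T., and Giesl, J. 2012. Proving non-looping non-termination automatically. In *Proc. IJCAR'12*, LNCS 7364. Springer, 225–240.
- Fine, N. J. and Wilf, H. S. 1965. Uniqueness theorems for periodic functions. *Proceedings of the AMS* 16, 109–114.
- Geser, A. 2002a. Decidability of termination of grid string rewriting rules. *SIAM Journal on Computing* 31, 4.
- Geser, A. 2002b. Loops of superexponential lengths in one-rule string rewriting. In *Proc. RTA'02*, LNCS 2378. Springer.
- Geser, A. 2003. Termination of string rewriting rules that have one pair of overlaps. In *Proc. RTA'03*, LNCS 2706. Springer.
- Geser, A. and Zantema, H. 1999. Non-looping string rewriting. *RAIRO Theoretical Informatics and Applications* 33, 3, 279–301.
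- Kfoury, A. 2026. String rewriting systems: Brief introduction and sample of open problems. arXiv:2608.19397.
- Kobayashi, Y., Katsura, M., and Shikishima-Tsuji, K. 2001. Termination and derivational complexity of confluent one-rule string-rewriting systems. *Theoretical Computer Science* 262.
- Kurth, W. 1996. One-rule semi-Thue systems with loops of length one, two or three. *RAIRO Theoretical Informatics and Applications* 30, 5, 415–429.
- Matiyasevich, Y. and Sénizergues, G. 2005. Decision problems for semi-Thue systems with a few rules. *Theoretical Computer Science* 330.
- McNaughton, R. 2001. Semi-Thue systems with an inhibitor. *Journal of Automated Reasoning* 26.
- Moczydłowski, W. and Geser, A. 2005. Termination of single-threaded one-rule semi-Thue systems. In *Proc. RTA'05*, LNCS 3467. Springer.
- Nyberg-Brodda, C.-F. 2021. The word problem for one-relation monoids: A survey. arXiv:2105.02853.
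- Payet, E. 2025. Non-termination of logic programs using patterns. arXiv preprint.
- Sénizergues, G. 1996. On the termination problem for one-rule semi-Thue system. In *Proc. RTA'96*, LNCS 1103. Springer.

## Appendix A Proofs

### A.1 Proof of Lemma 1 (Section 2.2)

Let $k$ be the length of the longest common prefix and suffix. If $l$ is a factor of $r$, there is a loop. Otherwise $|l|>k$. Let $\tau(w)$ be the sequence of factors of length $k+1$ of $w$, read as a word over a new alphabet. The rule $\tau(l)\to\tau(r)$ is cycle-free, and $|r|-k\ge13(|l|-k)^2$.

As $l$ and $r$ share their first $k$ and their last $k$ letters, the one-step reducts of $\tau(w)$ are exactly the words $\tau(w')$ with $w\to w'$. So the new rule is non-terminating if the old one is.

Any word over the new alphabet splits into maximal segments of the form $\tau(w)$. A step acts inside one segment and preserves the boundaries between segments. In a loop $x\to^+uxv$, both words thus have equally many segments. So each segment of $x$ rewrites to a segment that contains it, and at least one does so in a positive number of steps. Decoding that derivation gives a loop for $l\to r$. ∎

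### A.2 Proof of Lemma 2 (Section 2.3)

Take any infinite derivation. The *height* of a cell is the length of the longest strictly increasing sequence of cells ending in it. There are finitely many cells of each height, and an infinite downward closed set contains cells of every height. So a nested family of such sets has an infinite intersection. By Zorn's lemma there is a minimal such set, and it forms a derivation. For each of its cells $X$, the complement of ${\uparrow}X$ is a smaller downward closed set, hence is finite.

(a) Perform ${\downarrow}X$ first. From then on the dead letter separates the word. A remaining cell on one side precedes only cells on that side. Since any two sets ${\uparrow}Y$ intersect, only one side has cells.

(b) As ${\uparrow}X$ is infinite, some letter of $X$ is consumed. The consumers of letters of $X$ lie outside ${\downarrow}X$, so (a) applies.

(c) Let $S$ be the complement of ${\uparrow}\lambda X$. In this slice $X[0]$ is present. A cell of ${\uparrow}\lambda X$ that starts at a present letter starts to the left of $X[0]$. By induction, every proper descendant of $X$ therefore belongs to $S$ and lies to the right of $X[0]$. ∎

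### A.3 Proofs of Lemmas 3 and 4 (Section 3)

*Lemma 3.* Let $w$ be the word of the slice and let $t$ be maximal such that $Y$ consumes the present letters $w[j..j+t)$. If $t=L$, then $Y$ is ready. Otherwise another cell $Y'$ consumes the letter at $j+t$ while the letter at $j+t-1$ is still present. So $Y'$ starts at $j+t$, and $w[j+t]=a$.

After $Y'$, the letter following $w[j..j+t)$ is $Y'[0]=b$. No cell starts at a letter $b$, so it stays there until $Y$ consumes it. Hence $l[t]=b$ and $\lambda Y'=Y$. The last assertion follows by iteration. ∎

*Lemma 4.* By Lem. 3, in the word of $S$, the chain from the start of $Y$ is absorbed at a ready cell $Y'\preceq Y$. By assumption $Y'$ starts inside $w$. So the chain in $w$ is absorbed there, or it exits and its exit word is what $Y'$ consumes to the right of $w$.

If $Y'=Y$, then ${\downarrow}Y\setminus S=\{Y\}$ and the procedure stops. Otherwise its next rewrite step is $Y'$. A cell that becomes ready after $Y'$ consumes a letter of $Y'$, so the assumption persists for the rewritten factor. We conclude by induction on $|{\downarrow}Y\setminus S|$. ∎

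### A.4 Proof of Lemma 5 (Section 3)

(a) We use induction on $m$. Suppose that the chain does not fail. Then it expects $b$ at position $m$. Let $w=l[0..m)\,a$ and $i=m-k$. The word $w$ has period $i$, and the chain from $k$ in $w$ has the cut $m$.

If $k>i$, then by periodicity the chain from $k-i$ has the cut $k$. By repeating this, we get a chain $\mathcal C$ in $w$ that starts in $[1,i]$ and has the cuts $k$ and $m$. Since $w[i..m]=l[0..k]$, the chain from $i$ has no further cut. So $i$ is not a cut of $\mathcal C$, and $\mathcal C$ has a piece $[g,g+m')$ with $1\le g<i<g+m'\le m$.

Let $k'=g+m'-i$. Then $0<k'<m'<m$, the word $l[0..k')$ is a border of $l[0..m')$, $l[k']=a$ and $l[m']=b$. Shift by $-i$ the part of $\mathcal C$ between $g+m'$ and $m$. This shows that the chain from $k'$ in $l[0..m]$ has the cut $k$. From there on it is the chain from $k$, so it does not fail. Hence it does not fail in $l[0..m']$ either, against the induction hypothesis.

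(b) The number $k=g+m-s$ satisfies the assumptions of (a). If $n>m$, then $l[0..m]$ occurs at $s$, so the chain fails after its cut $g+m$.

(c) Otherwise the start $s$ of the occurrence lies strictly inside a piece, of some length $m<L$. This contradicts (b) with $n=L$. ∎

### A.5 Proof of Lemma 6 (Section 3)

Take a counterexample $Z$ for which the completion of $l[0..i)Z$ has as few rewrite steps as possible. Write $Z=Z_1\omega$, where $Z_1$ is the longest common prefix of $Z$ and $\zeta$. Neither chain fails at the first letter of $\omega$, and this letter is not the forced one. So its position is a common cut.

Both completions therefore begin with the completion of $\omega$, with some result $(P,Z')$, and then rewrite $lZ'$ to $rZ'$. Thus $l[0..i)Z_1rZ'$ and $l[0..i')Z_1rZ'$ are completable in fewer steps. The word $Z_1rZ'$ contains $r$, so it is not a prefix of $\zeta$. This contradicts the choice of $Z$. ∎

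### A.6 Proof of Lemma 7 (Section 3)

An outer piece ends inside an outer piece of the other chain, which starts inside it. So the outer pieces alternate between the chains and, by Lem. 5(b), their lengths do not increase. By periodicity they all have the same length $m$.

Let $w=l[0..m)\,a$. Write $\mathcal C(k)$ for the chain from $k$ in $w$, and $m-\varphi(k)$ for its last cut. Let $k_1,k_2,\dots$ be the lengths of the overlaps of consecutive outer pieces. Then:

- the sequence $(k_t)$ is periodic, $0<k_t<m$ and $k_{t+1}=\varphi(k_t)$;
- each $\mathcal C(k_t)$ exits, so each $m-k_t$ is a period of $w$;
- of any two consecutive chains $\mathcal C(k_t)$, one is *uniform*, *i.e.*, all its pieces have the same length.

The last point holds because the pieces of the $\mathcal C(k_t)$ are the inner pieces of the two given chains, alternately. It suffices to deduce from these three properties that all $\mathcal C(k_t)$ have the same sequence of piece lengths. We use induction on $m$.

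If $(k_t)$ is constant, we are done. Otherwise let $y$ be its maximum, $x$ the preceding term and $z=\varphi(y)$. Then $x<y$ and $z<y$.

*Case $2y\le m$.* The chains $\mathcal C(x)$ and $\mathcal C(y)$ have last cuts $m-y<m-z$, so they have no common cut. Hence $\mathcal C(x)$ has a piece $[g,g+m'')$ that contains $y$, and $\mathcal C(y)$ has a piece, of length $m'$, that contains $m-y$. As $w[m-y..m]=l[0..y]$, Lem. 5(b) gives $m'>y$. Both pieces are outer for these two chains, so $m''\ge m'>y>g$.

The word $v=l[0..g+m'')$ has period $g$. We show that it has period $n=\gcd(g,y)$. It is enough to show this for a prefix of length at least $g$.

- Suppose that $\mathcal C(x)$ is uniform. Its first piece has length $m''>y$, so $g=x$. Both $l[0..x)$ and $l[0..y)$ are borders of $l[0..m)$. So $l[0..y)$ has periods $x$ and $y-x$, and hence period $n$.
- Suppose that $\mathcal C(y)$ is uniform. Its first piece has length $m'$, so $l[0..y+m')$ has period $y$. Then $l[0..g+y)$ has periods $g$ and $y$, and hence period $n$.

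It follows that $[y,g+m'')$ is a piece, because $l[g+m''-y]=l[m'']=b$. So $g+m''$ is a common cut, a contradiction.

*Case $2y>m$.* Let $n$ be the least period of $w$. Then $2n<m$. By Fine and Wilf's theorem, each $k_t$ is congruent to $m$ modulo $n$ or is less than $n$, and $y\equiv m$.

A cut at a multiple of $n$ is the last cut of its chain. At any other position, fewer than $n$ letters of $l$ are matched, since $w[0..n)$ is primitive. So, by Lem. 5(b), a chain that exits has no piece containing a multiple $s\le m-n$ of $n$.

Let $k\in[1,n]$ be congruent to $m$. If $\mathcal C(k)$ has the cut $n$, then for each $k_t\equiv m$ the chain $\mathcal C(k_t)$ is a shift of $\mathcal C(k)$ and $k_{t+1}\equiv m$. Then we are done.

Otherwise $k<n$, and the previous remark excludes every $k_t\equiv m$ with $k_t\le m-2n$. So $y=m-n$. Moreover $z\not\equiv m$, hence $z<n$. By the same remark $\mathcal C(z)$ has the cut $n$, so $\varphi(z)=y$ and the sequence alternates between $y$ and $z$.

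Let $m_0=n+k<m$, so that $w[0..m_0]=l[0..m_0)\,a$. In this word, the chain from $z$ has the pieces of $\mathcal C(z)$ and last cut $m_0-k$. The chain from $k$ is a shift of $\mathcal C(y)$ and has last cut $m_0-z$. The induction hypothesis applies to $m_0$ and the sequence $k,z,k,z,\dots$. ∎

### A.7 Proof of Lemma 8 (Section 4)

(a) The chains have no common cut up to $M-4N$, since their tails differ. So their states at $x=M-5N+1$ form a periodic pair, and $r[x..]$ agrees with the forced word $\zeta$ on $N$ letters. If $r$ is a factor of $\zeta$, the agreement continues by periodicity. Otherwise it continues by Lem. 6, because suffixes of $r$ that begin at children are completable.

(b) We first note that a tame piece $[g,g+p)$ of the word $l$ itself has the least tame length. Indeed, if $p'<p$ were tame, then
$$b=l[p']=l[g+p']=r[g]=l[g+p]=a .$$
Every inner piece of a periodic pair occurs as a piece of $l$. So, by (a) and Lem. 7, a tail with only tame pieces uses the same lengths as any other tail. Here we use that a tail covers a whole period of its chain.

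It remains to exclude non-tame pieces. Let $Y$ be the earliest cell of the derivation that starts at a non-tame piece of a tail. Let $t$ be the length of that piece and $Y'$ the next child. In the slice ${\downarrow}Y'$, the cell $Y$ starts at a factor $l[0..t)\,r$, which does not begin with $l$. By Lem. 3, $Y'$ has a child before position $L$ that precedes $Y$, and so do all its subsequent children. Hence $Y'$ is passed and, by the choice of $Y$, its tail has only tame pieces. Then $t$ is tame, a contradiction. ∎

### A.8 Proof of Lemma 9 (Section 4)

We establish two facts, in which $u,v$ stand for suitable words.

1. *If $X$ is passed and $t\in\Pi$, then $l\,e(X)\to^+u\,l\,y_t\,v$.* Rewrite $l\,e(X)$ to $r\,e(X)$, which ends with the pieces of the tail followed by $l$. These pieces are tame, so we can rewrite from right to left until we reach a piece of length $t$.
2. *If a popped cell has its first co-child at $j$, and $e$ is a suffix of $l$ with $|e|\in\Pi'$, then $l\,r[j..]\to^*u\,l\,e\,v$.* The word $r[j..]$ begins with the pieces $e_1,e_2,\dots$ of the mirror tail, and $e$ is one of them. By mirror tameness each $r\,e_h$ ends with $l$. So we can rewrite from left to right until we reach $e$.

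Part (a) follows from Fact 1, as there is no loop.

For (b), suppose that a late child $Y$ is popped and an early co-child $Y'$ is passed. Let $t\in\Pi$ be the length of the piece that ends at the position of $Y$. By tameness, $\lambda Y$ is the first co-child of $Y$, at position $L-t$, and $r[L-t..]=y_t$. Also $|e(Y')|\in\Pi'$. Facts 1 and 2 give a loop on $l\,e(Y')$. ∎

### A.9 Proof of Lemma 10 (Section 4.1)

Let $t\in\Pi$. In $\sigma y_t$, the word $y_t$ is preceded by the last letter of $r$. In $r$, it is preceded by the last letter of $l$. These letters differ and $|y_t|\ge q$, so $r$ does not have period $q$.

If the derivation were also left-periodic, then $r[L..]$ would have period $q$ and $r[0..M-L)$ would have a period less than $N$. These words overlap in at least $2N$ letters. By Fine and Wilf's theorem, $r$ would have period $q$. ∎

### A.10 Proof of Proposition 1 (Section 4.1)

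Let $Y_1,\dots,Y_n=\rho X$ be the late children of $X$. For $i<n$, let $t_i$ be the length of the piece at which $Y_i$ starts. By tameness, the present letters of these cells in the slice ${\downarrow}Y_1$ form the word
$$W=r\,y_{t_1}\cdots y_{t_{n-1}},$$
which depends only on the tail of $X$.

The cell $\rho Y_n$ is outside this slice. So, by Lem. 2(b), the last letter of each $Y_i$ is consumed. Its first letter is consumed too. By (P) and (∗), each $Y_i$ is passed and has a child before position $6N+L$.

Consider the chain in $W$ from the first child of $Y_1$. By Lem. 3 it does not fail, and each of its cuts is the start of a cell. If it were absorbed in $W$, then some $e(Y_i)$ would be a prefix of $y_{t_i}$, against Lem. 9(a). So it exits, and it ends with the tail of $Y_n$.

Suppose that two passed cells with the same tail yield different tails for their last children. We obtain two chains in $W$. They start before $6N+L$ and have no common cut before the last $3N$ letters. From position $7N+L$ up to that point, $W$ therefore has a period less than $N$. So $\sigma y_{t_1}\cdots y_{t_{n-2}}$ has period $q$.

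As there are two different tails, Lem. 8(a) shows that the chain of $X$ is periodic from $M-4N$ on, with a period less than $N$. The lengths $t_1,\dots,t_{n-2}$ include those of all its pieces that start in $[M-3N+L,\,M-2L]$, so they exhaust $\Pi$. Each $y_t$ ends with $\sigma$. Hence the derivation is right-periodic, a contradiction.

Thus the tail of $X$ determines $e(X),e(\rho X),\dots$ for as long as these words are defined. There are finitely many tails. ∎

### A.11 Proof of Proposition 2 (Section 4.1)

Let $A'$ be a sheltered child of $A$ with a terminal descendant $T$. Let $X_0=\lambda^iA'$ be a late child, with $1\le i\le B$, and let $X_1,\dots,X_n$ be its right arm. By (P) and (∗), every $X_t$ with $t<n$ is passed. For such $t$, write $l=\alpha_t\,e(X_t)$.

*Decomposition of the demand.* Let $S$ be the complement of ${\uparrow}\rho A$. Its only ready cell is $\rho A$. The cell $X_0$ lies on the left arm of $\rho A$, so it starts at a present letter. The factor $\omega$ from that letter to $A[M-1]$ has length at most $M+BL$.

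Apply Lem. 4 to $X_0,X_1,\dots,X_n$ in turn. Let $(P_0,Z_0)$ be the result for $\omega$ and let $(P_{t+1},Z_{t+1})$ be the result for $\alpha_tZ_t$. In the slice $S\cup{\downarrow}X_t$, the zone of $\rho A$ ends with the letters of $X_t$ followed by $Z_t$. The last letter of $X_n$ is dead, so all cells outside ${\downarrow}X_n$ lie to its left. Therefore all letters of $Z_n$ are dead and
$$\mathit{rd}(A)=P_0P_1\cdots P_n .$$

There are finitely many possible words $\omega$. If the derivation is not right-periodic, then the tail of $X_0$ determines $\alpha_0,\alpha_1,\dots$ by Prop. 1, and we are done. Now suppose that it is right-periodic. We show that $Z_t$ determines $\alpha_t$ for every $t<n$, so that $\omega$ determines the sequence $P_0,P_1,\dots$ for as long as it is defined. Call $Z$ *regular* if $\sigma Z$ has period $q$.

*If $Z_t$ is not regular, it determines $\alpha_t$.* Let $l=\alpha e=\alpha'e'$, where $e\ne e'$ are exit words of passed cells. By Lem. 8(a), $(|\alpha|,|\alpha'|)$ is a periodic pair. Its forced word continues $\sigma$ with period $q$, and does not contain $r$ by Lem. 10. So, by Lem. 6, $\alpha Z_t$ and $\alpha'Z_t$ are not both completable.

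*No $Z_t$ with $t<n$ is regular.* First we locate $T$. By Lem. 2(c), $T\notin{\uparrow}\lambda A'$, so $X_n\notin{\downarrow}T$. Hence $X_n$ lies to the left of the dead letter $T[M-1]$. By Lem. 2(b) applied to $X_n$, we get $T\preceq X_n$. As $T\in{\uparrow}\rho A$, the letter $T[M-1]$ belongs to $Z_n$.

Suppose that $Z_t$ is regular. By Lem. 8, the chain of $X_t$ extends along the periodic continuation of $\sigma$ with piece lengths in $\Pi$. So the chain from $0$ in $\alpha_tZ_t$ exits and has only tame pieces. The completion appends one exit word and then rewrites at the cuts, from right to left. Consequently:

- all letters of $Z_t$ are consumed;
- $Z_{t+1}$ is a product of words $y_s$ with $s\in\Pi$;
- each of these factors is what remains of a cell $Y$ after $\lambda Y$ alone has consumed letters of $Y$.

In particular $Z_{t+1}$ is regular, and by induction $Z_n$ has the form just described. As its letters are dead, $\lambda T$ is the only consumer of letters of $T$. This contradicts the assumption that $T$ is terminal. ∎

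### A.12 Proof of Proposition 3 (Section 4.2)

For a frame $(C,A)$ with span $J$, let $F={\uparrow}C\cup{\uparrow}A$. If $C\ne A$, the cells of ${\uparrow}C\setminus{\uparrow}A$ lie to the left of $A$, and those of ${\uparrow}A\setminus{\uparrow}C$ lie to the right of $C$. So, in all cases, the letters that $F$ consumes but does not create lie in the factor
$$x=\mathit{ld}(C)\,J\,\mathit{rd}(A)$$
of the word of the complementary slice. They include its first and last letters.

Each $F$ is cofinite and each ${\downarrow}C$ is finite. So we can choose frames of the family with $F_1\supsetneq F_2\supsetneq\cdots$. For $i<j$, performing the cells of $F_i\setminus F_j$ gives a derivation $x_i\to^+u\,x_j\,v$.

Pass to a subsequence in which the spans are equal, the right demands are prefixes of one word, and the left demands are suffixes of one word. By Dickson's lemma applied to the lengths of the two demands, there are $i<j$ such that $x_i$ is a factor of $x_j$. This yields a loop. ∎

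### A.13 Proof of Proposition 4 (Section 4.2)

We first choose the cells $A$, then the cells $C$.

*There are infinitely many terminal cells.* Right arms are finite, so some cell $T_0$ has a dead last letter. Given such a cell $T_i$, let $T_{i+1}$ be the consumer of its last consumed letter. The last letter of $T_{i+1}$ is followed by a dead letter, and it differs from the last letter of $l$. So it is dead too. Left arms are finite, so infinitely often $T_{i+1}$ does not consume $T_i[0]$. Then $T_i$ is terminal.

*Choice of $A$.* For a terminal cell $T$, let $A$ be the first unsheltered cell in the sequence formed by $T$, its parent, the parent of its parent, and so on.

Suppose that, for infinitely many $T$, the cell $A$ does not exist or lies in a fixed finite set. Only finitely many cells have no parent. So, by König's lemma, some sheltered cell $Y$ has infinitely many descendants. They lie outside the cofinite set ${\uparrow}\lambda Y$ by Lem. 2(c), which is absurd.

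Thus we obtain infinitely many unsheltered cells $A$. If $A=T$, then $\mathit{rd}(A)$ is empty, and otherwise Prop. 2 applies. So their right demands form a right-thin set.

If the left arm of $A$ has at most $B$ cells, we take the frame $(A,A)$, whose left demand has length at most $BL$. Otherwise let $Y_h=\lambda^hA$. After discarding finitely many $A$, we may assume that every $Y_h$ has a parent $G_h$.

*Some $Y_i$ with $1\le i\le c+1$ is the last child of its parent.* Suppose that $Y_h$, with $h\ge1$, is not a last child, and let $Y'$ be the next child of $G_h$. Then $Y_h$ consumes letters of $G_h$ other than $G_h[0]$, followed by letters of the zone of $Y'$. The letter $Y_{h-1}[0]$ is among the latter. So $Y_{h-1}=Y'$ or $Y'\preceq G_{h-1}$. In both cases $\rho G_h\preceq\rho G_{h-1}$.

Hence, if none of $Y_1,\dots,Y_i$ is a last child, then $Y_0,\dots,Y_{i-1}$ belong to ${\uparrow}\rho G_i\cap{\downarrow}Y_i$. By Lem. 4 they are steps in the completion of a suffix of $r$, so $i\le c$.

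Fix $i\le c+1$ such that $Y_i$ is the last child of $G=G_i$. As $A$ is unsheltered, $G$ is not passed. The first child of $G$ is some $Y_h$ with $h<B$. If $G[0]$ were dead, then $Y_h$ would start just after a dead letter. So $Y_h[0]$ would be dead, and the left arm of $A$ would be too short. Hence $G$ is fully consumed and, by (∗), popped.

*Every co-child $C$ of $G$ forms a frame with $A$.* The letters of $G$ lie to the left of the zone of $A$, so $C\notin{\uparrow}A$. Both $C$ and $A$ can be performed before $Y_i$, and they lie on opposite sides of the letter at which $Y_i$ starts. So $A\notin{\uparrow}C$.

The span consists of the letters consumed by $C$, some letters of $G$, the part of $\mathit{ld}(A)$ consumed by $Y_i,\dots,Y_1$, and the letters consumed by $A$. Its length is at most $M+(B+2)L$. Moreover, $C$ determines $G$, and $A\preceq\rho G$. So each $C$ is paired with finitely many $A$, and we can extract infinitely many pairwise disjoint frames. It remains to choose $C$ so that $\mathit{ld}(C)$ lies in a fixed left-thin set.

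*Choice of $C$ when (Q) holds.* The derivation is then not left-periodic. By the mirror of Prop. 1, the left demands of popped cells form a left-thin set, and $\lambda G$ is popped or has an empty left demand. We take $C=\lambda G$.

*Choice of $C$ when (Q) fails.* Some early co-child is passed. Let $e$ be its exit word, let $l=\alpha e$, and write $r=s\alpha$. Then $|e|\in\Pi'$. The word $s$ ends with the last piece of a tail, which is tame. So $s\,r$ has an occurrence of $l$ across the boundary between $s$ and $r$.

By the mirror of Lem. 8, $G$ has consecutive co-children $Y$ and $C=\rho Y$ with $e(Y)=e$. In the slice ${\downarrow}C$, their present letters form the word $s\,r$.

Suppose that $C$ is popped, and let $j$ be the position of its first co-child. By the mirrors of Lem. 3 and Lem. 5(c), its mirror chain is absorbed at an occurrence of $l$ across the same boundary. This occurrence ends with $r[0..j)$. So
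$$l\,e\;\to\;s\,l\;\to\;s\,r\;=\;u\,l\,r[j..]$$
for some word $u$, and Fact 2 of Sect. A.8 gives a loop. Hence $C$ is not popped.

The last letter of every co-child of $G$ is consumed, by Lem. 2(b), because $\rho G$ lies to its right and does not precede it. Suppose that $C[0]$ is consumed too. Then $C$ is passed, by (∗). By (P) and (∗), each subsequent co-child of $G$ is a late child and is passed.

So, if $C^*$ is the last co-child of $G$, then $\rho C^*$ is a late child. This cell is not a co-child of $G$, so it extends over the letters of $G$ that are left before $Y_h$, and it consumes $Y_h[0]$. Thus $\rho C^*=Y_{h+1}$ with $h+1\le B$, and $A$ is sheltered, a contradiction.

Therefore $C[0]$ is dead and $\mathit{ld}(C)$ is empty. ∎
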